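# A short derivation of the bending model for elastoplastic rods

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Neukamm and Richter that energetic solutions of three-dimensional finite plasticity converge, in the bending regime, to energetic solutions of an elastoplastic rod model. The mutual recovery sequence is obtained by rotating each deformed cross-section about its own barycenter. The deformation is never approximated by a Cosserat rod, and the rotation is a fixed smooth field, independent of the thickness. The proof uses only the $L^2$ rigidity estimate and textbook analysis. It also covers a larger range of scalings of the strain gradient terms.

**Keywords:** finite plasticity · rate-independent system · evolutionary Γ-convergence · dimension reduction · rod · mutual recovery sequence.

**MSC-2020:** 74C15 (primary) · 49J45 · 74K10.

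## 1 Introduction

The rigidity estimate of Friesecke, James and Müller [FJM02] made it possible to derive bending theories from nonlinear elasticity by Γ-convergence. For rods this was done by Mora and Müller [MM03]. For rate-independent evolutions, the scheme of [MRS08] requires in addition a *mutual recovery sequence*, that is, a modification of a given sequence of states with controlled change of energy and dissipation. In finite plasticity, such sequences were constructed by Mielke and Stefanelli [MS13] for linearization and by Davoli [Dav14] for plates. Neukamm and Richter [NR24] treated rods in the bending regime, where large rotations persist in the limit, and they adapted their construction to viscoelasticity in [NR26].

This paper gives a simpler, self-contained proof of the convergence theorems of [NR24]. We first recall the setting. The assumptions on the data are listed in Section 2.

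The rescaled rod is $\Omega=\omega\times S$ with $\omega=(0,l)$, its thickness is $h$, and $\nabla_h=(\partial_1\,|\,h^{-1}\bar\nabla)$ with $\bar\nabla=(\partial_2,\partial_3)$. Fix $p>3$ and $(v_{\rm bc},R_{\rm bc})\in\mathbb R^3\times\mathrm{SO}(3)$, and put $\bar{\mathbf x}=x_2e_2+x_3e_3$. A state $q=(y,z)$ consists of a deformation and a linearized plastic strain, and belongs to
$$
\mathcal Q^h:=\{(y,z)\in W^{2,p}(\Omega,\mathbb R^3)\times L^2(\Omega,\mathbb R^{3\times3}) : y(0,\cdot)=v_{\rm bc}+hR_{\rm bc}\bar{\mathbf x}\}.
$$
Write $F=\Theta(F)U(F)$, with $U(F)=\sqrt{F^TF}$, for the polar decomposition. The stored energy is
$$
\mathcal W^h(y,z):=h^{-2}\int_\Omega W_{\rm el}\big(\nabla_hy\,(I+hz)^{-1}\big)+h^{-2}\int_\Omega W_{\rm pl}(I+hz)+\mathcal H^h(\nabla_hy),
$$
with the strain gradient terms
$$
\mathcal H^h(F):=h^{-\alpha_Cp}\int_\Omega H^C\big(\nabla U(F)\big)+h^{\alpha_Rp}\int_\Omega H^R\big(\nabla\Theta(F)\big).
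$$
It is $+\infty$ unless the hardening term is finite, $\det\nabla_hy>0$ a.e., and both polar factors are weakly differentiable. With a load $f$, the total energy and the dissipation distance are
$$
\mathcal E^h(t,y,z):=\mathcal W^h(y,z)-\langle f(t),y\rangle,\qquad
\mathcal D^h(z,\hat z):=h^{-1}\int_\Omega\mathscr D(I+hz,I+h\hat z).
$$

**Definition 1.1** (Energetic solutions, cf. [MT04]). A state $q$ with plastic component $z$ is *stable at time $t$* for $(\mathcal Q,\mathcal E,\mathcal D)$ if $\mathcal E(t,q)<\infty$ and
$$
\mathcal E(t,q)\le\mathcal E(t,\hat q)+\mathcal D(z,\hat z)\qquad\text{for all }\hat q\in\mathcal Q.
$$
A map $q:[0,T]\to\mathcal Q$ is an *energetic solution* if $s\mapsto\partial_s\mathcal E(s,q(s))$ is integrable and, for every $t$, the state $q(t)$ is stable at time $t$ and
$$
\mathcal E(t,q(t))+\operatorname{Diss}_{\mathcal D}(z;[0,t])=\mathcal E(0,q(0))+\int_0^t\partial_s\mathcal E(s,q(s))\,ds .
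$$
Here $\operatorname{Diss}_{\mathcal D}(z;[0,t])$ is the supremum of $\sum_i\mathcal D(z(t_{i-1}),z(t_i))$ over all partitions of $[0,t]$.

The limiting state space $\mathcal Q^0$ consists of all
$$
q=(v,R,z)\in H^2(\omega,\mathbb R^3)\times H^1(\omega,\mathrm{SO}(3))\times L^2(\Omega,\mathbb R^{3\times 3})
$$
with $v'=Re_1$, $v(0)=v_{\rm bc}$ and $R(0)=R_{\rm bc}$. For $q^h=(y^h,z^h)\in\mathcal Q^h$ we write $q^h\to q$ if
$$
y^h\to v\ \text{ in }H^1(\Omega),\qquad\nabla_hy^h\to R\ \text{ in }L^2(\Omega),\qquad z^h\rightharpoonup z\ \text{ in }L^2(\Omega).\tag{1.1}
$$
The main theorem is [NR24, Thm. 1.3]. The functionals $\mathcal E^0$ and $\mathcal D^0$ are defined below.

**Theorem 1.2.** *Let Assumptions 2.1 and 2.2 hold. Let $q^h=(y^h,z^h)$ be energetic solutions of $(\mathcal Q^h,\mathcal E^h,\mathcal D^h)$ whose initial values satisfy, for some $q_0\in\mathcal Q^0$,*
$$
q^h(0)\to q_0,\qquad\mathcal E^h(0,q^h(0))\to\mathcal E^0(0,q_0).\tag{1.2}
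$$
*Then there are a subsequence and an energetic solution $q=(v,R,z)$ of $(\mathcal Q^0,\mathcal E^0,\mathcal D^0)$ with $q(0)=q_0$ such that, for all $t\in[0,T]$,*
$$
z^h(t)\rightharpoonup z(t),\qquad
\mathcal E^h(t,q^h(t))\to\mathcal E^0(t,q(t)),\qquad
\operatorname{Diss}_{\mathcal D^h}(z^h;[0,t])\to\operatorname{Diss}_{\mathcal D^0}(z;[0,t]).
$$
*Moreover, $q^h(t)\to q(t)$ along a further subsequence, which may depend on $t$.*

To describe the limit, introduce the space of correctors
$$
\mathbb X:=\{(b\,|\,\bar\nabla u): b\in L^2(\omega,\mathbb R^3),\ u\in L^2(\omega,H^1(S,\mathbb R^3))\},
$$
and set
$$
E(R,\chi,z):=R^T\big((R'\bar{\mathbf x}\,|\,0)+\chi\big)-z,\qquad
\mathcal J(R,\chi,z):=\int_\Omega Q_{\rm el}\big(E(R,\chi,z)\big)+Q_{\rm pl}(z).
$$
The limiting functionals are
$$
\mathcal W^0(q):=\inf_{\chi\in\mathbb X}\mathcal J(R,\chi,z),\qquad
\mathcal E^0(t,q):=\mathcal W^0(q)-\langle f(t),v\rangle,\qquad
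\mathcal D^0(z,\hat z):=\int_\Omega\mathscr R(\hat z-z).
$$
Section 3 checks that this is the rod model of [NR24].

**Remark 1.3.** The convergence theorems of [NR24] are proved there under hypothesis (1.2), see [NR24, Prop. 4.17], although their statements do not repeat it. It cannot simply be dropped: Section 5 gives energetic solutions for which $z^h$ is unbounded.

Theorem 1.2 presupposes that three-dimensional solutions exist. Its time-discrete counterpart, [NR24, Thm. 1.5], does not.

**Theorem 1.4.** *Let Assumptions 2.1 and 2.2 hold. Let $0=t_0^h<\dots<t^h_{N^h}=T$ be partitions whose fineness tends to zero, and let $0<\kappa_h\to0$. Suppose that $q_i^h=(y_i^h,z_i^h)\in\mathcal Q^h$ satisfy, for $i\ge1$ and all $\hat q\in\mathcal Q^h$,*
$$
\mathcal E^h(t_i^h,q_i^h)+\mathcal D^h(z_{i-1}^h,z_i^h)\le\mathcal E^h(t_i^h,\hat q)+\mathcal D^h(z_{i-1}^h,\hat z)+\kappa_h(t_i^h-t_{i-1}^h).\tag{1.3}
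$$
*Suppose also that $q_0^h$ satisfies (1.2) and is stable at time $0$ up to an additive error $\kappa_h$. Then the conclusions of Theorem 1.2 hold for the right-continuous piecewise constant interpolants.*

Both results follow from the next theorem, which is [NR24, Thm. 1.6]. A sequence has *bounded energy* if $\limsup_{h\to0}\mathcal W^h(q^h)<\infty$.

**Theorem 1.5.** *Let Assumptions 2.1 and 2.2 hold.*

*(a) (Compactness) For $h\le1$ and $(y,z)\in\mathcal Q^h$,*
$$
\|y\|_{L^2}^2+\|\nabla_hy\|_{L^2}^2+\|z\|_{L^2}^2\le C\big(1+\mathcal W^h(y,z)\big).\tag{1.4}
$$
*Every sequence of bounded energy has a subsequence converging to some $q\in\mathcal Q^0$.*

*(b) (Lower bound) If $q^h\to q$, then $\liminf\mathcal W^h(q^h)\ge\mathcal W^0(q)$. If $z^h\rightharpoonup z$ and $\hat z^h\rightharpoonup\hat z$ in $L^2$, then $\liminf\mathcal D^h(z^h,\hat z^h)\ge\mathcal D^0(z,\hat z)$.*

*(c) (Mutual recovery sequence) Let $q^h\to q$ with bounded energy, and let $\hat q\in\mathcal Q^0$. Along a subsequence there are $\hat q^h\in\mathcal Q^h$ with $\hat q^h\to\hat q$ and*
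$$
\limsup_{h\to0}\big(\mathcal W^h(\hat q^h)-\mathcal W^h(q^h)+\mathcal D^h(z^h,\hat z^h)\big)\le\mathcal W^0(\hat q)-\mathcal W^0(q)+\mathcal D^0(z,\hat z).\tag{1.5}
$$

*The same holds for the unclamped rod, where the boundary conditions are replaced by the normalization $\langle y\rangle_S(0)=v(0)=v_{\rm bc}$, which only removes translations.*

The difficulty lies in (c). In [NR24], $y^h$ is decomposed into an inextensible Cosserat rod and a remainder. The remainder is estimated by $L^q$ rigidity and interpolation. The competitor is then assembled from four $h$-dependent smooth approximations whose rates are coupled to these estimates.

We use instead the tautological splitting
$$
y^h=m^h+h\,d^h,\qquad m^h:=\langle y^h\rangle_S,\tag{1.6}
$$
where $\langle\cdot\rangle_S$ is the mean over the cross-section. Given a fixed smooth rotation field $\tilde R(x_1)$, we rotate both $d^h$ and the tangent of $m^h$ by $\tilde R$. Up to smooth correctors, the competitor is
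$$
\hat y^h=m^h(0)+\int_0^{x_1}\tilde R\,(m^h)'+h\tilde Rd^h,\qquad\text{so that}\qquad
\nabla_h\hat y^h=\tilde R\,\nabla_hy^h+h(\tilde R'd^h\,|\,0).
$$
There is no remainder to estimate. The field $d^h$ has mean zero on each cross-section, and $\bar\nabla d^h$ consists of two columns of $\nabla_hy^h$. Hence the required bounds follow from Poincaré's inequality on $S$. The same field gives compactness, the boundary condition and the limiting strain, without any smoothing of the rotations supplied by rigidity. As a by-product, the condition $\alpha_R<\frac23(1-\alpha_C)$ of [NR24] is relaxed to $\alpha_R<1-\alpha_C$. The strain gradient terms themselves are still needed, in Lemma 4.4.

Several ingredients come from earlier work. The idea of multiplying by the relative rotation $\hat RR^T$ is due to [NR24]. The a priori estimate, the exponential ansatz for the plastic strain and the expansion of energy differences on a good set follow [MS13]. Rigidity is applied to short pieces of the rod as in [MM03], and splitting off the cross-sectional mean is customary in rod theory, see e.g. [BG09]. Section 4.4 follows [MRS08], with the selection of time-dependent subsequences from [DFT05, FM06]. We prove what we use from these papers. The only result quoted is the rigidity estimate.

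**Structure of the paper.** Section 2 lists the assumptions, and Section 3 relates $\mathcal W^0$ to the effective quantities of [NR24]. Sections 4.1–4.3 prove the three parts of Theorem 1.5, and Section 4.4 proves Theorems 1.2 and 1.4. Section 5 discusses the initial data.

### 1.1 Notation

**Matrices.** We write $A=(Ae_1\,|\,\bar A)$, where $\bar A$ consists of the last two columns. The symmetric trace-free matrices form the space $\mathbb R^{3\times3}_{\rm dev}$. A matrix multiplies $\nabla F=(\partial_1F,\partial_2F,\partial_3F)$ componentwise from the left. The maps $U$ and $\Theta$ are smooth on $\mathrm{Gl}_+(3)=\{\det F>0\}$, and there $|U(F)-I|=\operatorname{dist}(F,\mathrm{SO}(3))$.

**Functions.** A prime denotes $d/dx_1$, and $\langle\cdot,\cdot\rangle$ is the scalar product of $L^2(\Omega)$. Functions on $\omega$ are also regarded as functions on $\Omega$.

**Convergence.** The parameter $h$ runs through a null sequence and is taken small when needed. Constants $c,C>0$ do not depend on $h$. A sequence converges *boundedly* if it is bounded in $L^\infty$ and converges in measure. Multiplication by such a sequence preserves both weak and strong convergence in $L^2$.

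## 2 Model setting

The assumptions below are implied by those of [NR24]. All densities are Borel functions.

**Reference domain and loading.** The set $S\subset\mathbb R^2$ is a bounded connected Lipschitz domain with $\int_Sx_2=\int_Sx_3=\int_Sx_2x_3=0$. The load satisfies $f\in W^{1,1}(0,T;L^2(\Omega,\mathbb R^3))$.

**Assumption 2.1** (Elastic material law). We have $p>3$, $\alpha_C,\alpha_R>0$ and $\alpha_C+\alpha_R<1$. The density $W_{\rm el}:\mathbb R^{3\times3}\to[0,\infty]$ satisfies:

- (WE1) $W_{\rm el}(RF)=W_{\rm el}(F)$ for $R\in\mathrm{SO}(3)$.
- (WE2) $W_{\rm el}(F)\ge c\operatorname{dist}^2(F,\mathrm{SO}(3))$.
- (WE3) $W_{\rm el}(I+G)=Q_{\rm el}(G)+o(|G|^2)$ as $G\to0$, for a quadratic form $Q_{\rm el}$.
- (WE4) If $W_{\rm el}(F)<\infty$ and $F_1,F_2$ lie in a fixed neighborhood of $I$, then
$$
|W_{\rm el}(F_1FF_2)-W_{\rm el}(F)|\le C\big(1+W_{\rm el}(F)\big)\big(|F_1-I|+|F_2-I|\big).
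$$

The densities $H^C,H^R:\mathbb R^{3\times3\times3}\to[0,\infty)$ satisfy:

- (HE1) $H^R(R\mathbb F)=H^R(\mathbb F)$ for $R\in\mathrm{SO}(3)$.
- (HE2) $c|\mathbb F|^p\le H(\mathbb F)\le C(1+|\mathbb F|^p)$ for $H\in\{H^C,H^R\}$.
- (HE3) For all $\mathbb F,\mathbb G$,
$$
\begin{aligned}
|H^C(\mathbb F)-H^C(\mathbb G)|&\le C\big(|\mathbb F|^{p-1}+|\mathbb G|^{p-1}\big)|\mathbb F-\mathbb G|,\\
|H^R(\mathbb F)-H^R(\mathbb G)|&\le C\big(1+|\mathbb F|^{p-1}+|\mathbb G|^{p-1}\big)|\mathbb F-\mathbb G|.
\end{aligned}
$$

**Assumption 2.2** (Plastic material law). The set $K_{\rm pl}$ is a compact neighborhood of $I$ in $\mathrm{SL}(3)$. We have $W_{\rm pl}=\widetilde W_{\rm pl}$ on $K_{\rm pl}$ and $W_{\rm pl}=\infty$ elsewhere, where $\widetilde W_{\rm pl}:\mathbb R^{3\times3}\to[0,\infty)$ satisfies:

- (WP1) $\widetilde W_{\rm pl}$ is Lipschitz continuous on $K_{\rm pl}$.
- (WP2) $\widetilde W_{\rm pl}(I+G)\ge c|G|^2$.
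- (WP3) $\widetilde W_{\rm pl}(I+G)=Q_{\rm pl}(G)+o(|G|^2)$ as $G\to0$, for a quadratic form $Q_{\rm pl}$.

The dissipation potential $\mathscr R$ is convex and positively $1$-homogeneous. It satisfies $c|V|\le\mathscr R(V)\le C|V|$ on $\mathbb R^{3\times3}_{\rm dev}$ and equals $\infty$ elsewhere.

The density of the dissipation distance is
$$
\mathscr D(P_0,P_1):=\inf\Big\{\int_0^1\mathscr R(\dot PP^{-1})\,ds:\ P\in C^1([0,1],\mathrm{Gl}_+(3)),\ P(0)=P_0,\ P(1)=P_1\Big\}.
$$
We call the integral the *cost* of the path. Paths can be reparametrized and concatenated, so $\mathscr D$ satisfies the triangle inequality. For a path of cost $\rho<\infty$, put $V=\dot PP^{-1}$. Gronwall's lemma gives
$$
\int_0^1|V|\le C\rho,\qquad|P(s)-P_0|\le|P_0|\,(e^{C\rho}-1).\tag{2.1}
$$

## 3 Identification of the limiting model

We check that $\mathcal W^0$ is the energy of [NR24]. This section is not used in the proofs.

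By (WE1)–(WE3), $Q_{\rm el}$ depends only on the symmetric part of its argument and is positive definite on symmetric matrices. Equip $\mathbb H=L^2(S,\mathbb R^{3\times3}_{\rm sym})$ with the norm $\|G\|_Q^2=\int_SQ_{\rm el}(G)$, and let
$$
\mathbb H_{\rm rel}:=\{\operatorname{sym}(ae_1\,|\,\bar\nabla u):a\in\mathbb R,\ u\in H^1(S,\mathbb R^3)\}.
$$
By Korn's inequality this subspace is closed, and $(a,u)$ can be chosen to depend linearly and continuously on its elements. The space $\mathbb X$ is invariant under left multiplication by rotation fields on $\omega$. Moreover,
$$
\operatorname{sym}(b\,|\,0)=\operatorname{sym}\big(b_1e_1\,\big|\,\bar\nabla((b\cdot\bar{\mathbf x})e_1)\big).
$$
Hence $\operatorname{sym}(R^T\mathbb X)=L^2(\omega,\mathbb H_{\rm rel})$. With $G_K:=\operatorname{sym}(K\bar{\mathbf x}\,|\,0)$, the elastic part of $\mathcal W^0$ is therefore
$$
\int_\omega\operatorname{dist}_Q^2\big(G_{R^TR'}-\operatorname{sym}z,\ \mathbb H_{\rm rel}\big).
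$$
Decompose $\mathbb H=\mathbb H_{\rm rel}\oplus\mathbb H_{\rm macro}\oplus\mathbb H_{\rm res}$ orthogonally, where the first two summands together form the span of $\mathbb H_{\rm rel}$ and the $G_K$ with $K$ skew. Let $\pi$ be the projection onto $\mathbb H_{\rm macro}$. The effective quantities of [NR24, Def. 3.1] are defined by $Q^{\rm eff}_{\rm el}(K)=\|\pi G_K\|_Q^2$ and $\pi G_{K^{\rm eff}(z)}=\pi\operatorname{sym}z$, while $z^{\rm res}$ is the component of $\operatorname{sym}z$ in $\mathbb H_{\rm res}$. Pythagoras' theorem gives
$$
\mathcal W^0(v,R,z)=\int_\omega Q_{\rm el}^{\rm eff}\big(R^TR'-K^{\rm eff}(z)\big)+\int_\Omega Q_{\rm el}(z^{\rm res})+\int_\Omega Q_{\rm pl}(z),
$$
which is the formula in [NR24].

## 4 Proofs

For a sequence $q^h=(y^h,z^h)$ we write $F^h:=\nabla_hy^h$ and $P^h:=I+hz^h$, and we define $m^h,d^h$ by (1.6). Then
$$
\langle d^h\rangle_S=0,\qquad\bar\nabla d^h=\bar F^h,\qquad\partial_1d^h=h^{-1}\big(F^he_1-\langle F^he_1\rangle_S\big).\tag{4.1}
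$$
In the clamped and the unclamped case alike, $m^h(0)=v_{\rm bc}$. By the Poincaré inequality $\|y-\langle y\rangle_S(0)\|_{L^2}\le C\|\nabla y\|_{L^2}$, the first convergence in (1.1) is thus a consequence of the second.

### 4.1 Compactness; Proof of Theorem 1.5 (a)

**Proposition 4.1** ([FJM02, Thm. 3.1]). *Let $D\subset\mathbb R^3$ be a bounded connected Lipschitz domain. For every $y\in H^1(D,\mathbb R^3)$ there is $R\in\mathrm{SO}(3)$ such that*
$$
\|\nabla y-R\|_{L^2(D)}\le C(D)\,\|\operatorname{dist}(\nabla y,\mathrm{SO}(3))\|_{L^2(D)}.
$$

If $\mathcal W^h(q^h)<\infty$, then $P^h\in K_{\rm pl}$ a.e., so $P^h$ and its inverse are uniformly bounded. For every rotation $R$ we have $F^h-R=(F^h(P^h)^{-1}-R)P^h+hRz^h$. Hence (WE2) and (WP2) give
$$
h^{-2}\|\operatorname{dist}(F^h,\mathrm{SO}(3))\|_{L^2}^2+\|z^h\|_{L^2}^2\le C\,\mathcal W^h(q^h).\tag{4.2}
$$
Together with Poincaré's inequality, this proves (1.4). The rest of (a) is contained in the next statement.

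**Proposition 4.2.** *Let $(q^h)$ have bounded energy. There are piecewise constant maps $R^h:\omega\to\mathrm{SO}(3)$, a state $q=(v,R,z)\in\mathcal Q^0$ and $\chi\in\mathbb X$ such that, along a subsequence:*

1. *$q^h\to q$, and $R^h\to R$ and $P^h\to I$ boundedly;*
2. *$d^h\to R\bar{\mathbf x}$ in $L^2$;*
3. *the strain $X^h$ defined by $F^h(P^h)^{-1}=R^h(I+hX^h)$ converges weakly in $L^2$ to $E(R,\chi,z)$.*

*Proof.* **Step 1 – Bounds.** Cover $\omega$, up to finitely many points, by intervals $(a,a+h)\subset\omega$ such that no point lies in more than two of them. For each interval, apply Proposition 4.1 on $(0,1)\times S$ to the map $\xi\mapsto h^{-1}y^h(a+h\xi_1,\bar\xi)$. By (4.2) we obtain a piecewise constant rotation field $R^h$ such that
$$
A^h:=h^{-1}(F^h-R^h)\quad\text{is bounded in }L^2(\Omega).
$$
Put $u^h:=h^{-1}(d^h-R^h\bar{\mathbf x})$. Since $R^h$ is constant on cross-sections, (4.1) gives
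$$
\partial_1d^h=A^he_1-\langle A^he_1\rangle_S,\qquad\bar\nabla u^h=\bar A^h,\qquad\langle u^h\rangle_S=0.\tag{4.3}
$$
Thus $d^h$ is bounded in $H^1(\Omega)$ and $u^h$ is bounded in $L^2(\omega,H^1(S))$. Pass to a subsequence along which $A^h,d^h,u^h,z^h$ have weak limits $A,d,u,z$ in the respective spaces. Then $d^h\to d$ strongly in $L^2$ and $P^h\to I$ boundedly.

**Step 2 – The limiting rod.** We have $R^h\bar{\mathbf x}=d^h-hu^h\to d$ in $L^2$. For $j=2,3$ this gives
$$
R^he_j=\frac{\langle x_jR^h\bar{\mathbf x}\rangle_S}{\langle x_j^2\rangle_S}\ \longrightarrow\ \frac{\langle x_jd\rangle_S}{\langle x_j^2\rangle_S}\in H^1(\omega)\qquad\text{in }L^2(\omega).
$$
Since $R^he_1=R^he_2\times R^he_3$, the fields $R^h$ converge boundedly to some $R\in H^1(\omega,\mathrm{SO}(3))$. Consequently $d=R\bar{\mathbf x}$ and $F^h\to R$ in $L^2$. In the clamped case $d^h(0,\cdot)=R_{\rm bc}\bar{\mathbf x}$, and weak continuity of the trace gives $R(0)=R_{\rm bc}$. Setting $v:=v_{\rm bc}+\int_0^{x_1}Re_1$, we obtain 1 and 2.

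**Step 3 – The limiting strain.** Passing to the limit in (4.3) yields $A=(R'\bar{\mathbf x}\,|\,0)+\chi$ with $\chi:=(\langle Ae_1\rangle_S\,|\,\bar\nabla u)\in\mathbb X$. Therefore
$$
X^h=\big((R^h)^TA^h-z^h\big)(P^h)^{-1}\rightharpoonup R^TA-z=E(R,\chi,z).\qquad\square
$$

### 4.2 Lower bound; Proof of Theorem 1.5 (b)

One lemma handles both the elastic and the hardening energy. Part (i) is used here and part (ii) in Section 4.3.

**Lemma 4.3** (Expansion). *Let $W:\mathbb R^{3\times3}\to[0,\infty]$ satisfy $W(I+G)=Q(G)+o(|G|^2)$ for a quadratic form $Q$. Let $X^h\rightharpoonup X$ in $L^2(\Omega)$ with $\int_\Omega W(I+hX^h)\le Ch^2$.*

*(i) We have $\liminf h^{-2}\int_\Omega W(I+hX^h)\ge\int_\Omega Q(X)$.*

*(ii) Let $Y^h\to Y$ and $Z^h\to Z$ boundedly, and define $\hat X^h$ by $I+h\hat X^h=(I+hY^h)(I+hX^h)(I+hZ^h)$. Suppose that*
$$
|W(I+h\hat X^h)-W(I+hX^h)|\le Ch\big(1+W(I+hX^h)\big)\quad\text{a.e.}\tag{4.4}
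$$
*Then*
$$
h^{-2}\int_\Omega\big(W(I+h\hat X^h)-W(I+hX^h)\big)\to\int_\Omega\big(Q(X+Y+Z)-Q(X)\big).
$$

*Proof.* Let $O^h:=\{|X^h|\le h^{-3/4}\}$. Then $|\Omega\setminus O^h|\le Ch^{3/2}$, and $hX^h\to0$ uniformly on $O^h$. Hence
$$
h^{-2}\int_{O^h}W(I+hX^h)=\int_\Omega Q(\mathbf 1_{O^h}X^h)+o(1).\tag{4.5}
$$
Since $W\ge0$, the form $Q$ is nonnegative and thus convex. Now (i) follows from $\mathbf 1_{O^h}X^h\rightharpoonup X$.

For (ii), multiplying out gives $|\hat X^h-X^h-Y^h-Z^h|\le Ch(1+|X^h|)$. So $\hat X^h-X^h\to Y+Z$ strongly in $L^2$, and (4.5) also holds for $\hat X^h$. By (4.4), the contribution of $\Omega\setminus O^h$ is at most
$$
Ch^{-1}\Big(|\Omega\setminus O^h|+\int_\Omega W(I+hX^h)\Big)\le Ch^{1/2}
$$
in absolute value. Let $\beta$ be the symmetric bilinear form of $Q$. The contribution of $O^h$ equals
$$
\int_{O^h}\beta\big(\hat X^h-X^h,\ \hat X^h+X^h\big)+o(1).
$$
The first argument converges strongly and the second weakly, which proves (ii). $\square$

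*Proof of Theorem 1.5 (b).* In both inequalities we may pass to a subsequence along which the lower limit is a finite limit.

**Step 1 – Energy.** Apply Proposition 4.2. Then use (WE1), $\mathcal H^h\ge0$, and Lemma 4.3 (i) for $(W_{\rm el},X^h)$ and for $(\widetilde W_{\rm pl},z^h)$. This gives
$$
\liminf\mathcal W^h(q^h)\ge\mathcal J(R,\chi,z)\ge\mathcal W^0(q).
$$

**Step 2 – Dissipation.** The functions $\mathscr R_n(G):=\inf_V\{\mathscr R(V)+n|G-V|\}$ are nonnegative, convex, positively $1$-homogeneous and Lipschitz continuous. They increase to $\mathscr R$ as $n\to\infty$. Consider a path of cost $\rho\le2\sqrt h$ from $P_0$ to $P_1$, where $|P_0-I|\le\sqrt h$. By (2.1) it stays within distance $C\sqrt h$ of $I$. Jensen's inequality gives
$$
\mathscr R_n(P_1-P_0)\le\int_0^1\mathscr R_n(VP)\le\int_0^1\big(\mathscr R(V)+n|V||P-I|\big)\le(1+Cn\sqrt h)\,\rho.
$$
Let $O^h$ be the set where both $|hz^h|$ and $\mathscr D(I+hz^h,I+h\hat z^h)$ are at most $\sqrt h$. By Markov's inequality, $|\Omega\setminus O^h|\le C\sqrt h$. Taking the infimum over paths and integrating, we find
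$$
\int_\Omega\mathscr R_n\big(\mathbf 1_{O^h}(\hat z^h-z^h)\big)\le(1+Cn\sqrt h)\,\mathcal D^h(z^h,\hat z^h).
$$
Let $h\to0$, using weak lower semicontinuity. Then let $n\to\infty$, using monotone convergence. $\square$

### 4.3 Mutual recovery sequence; Proof of Theorem 1.5 (c)

Throughout this section, $(q^h)$ has bounded energy and we work along the subsequence of Proposition 4.2.

**Lemma 4.4.** *We have*
$$
\|\operatorname{dist}(F^h,\mathrm{SO}(3))\|_{L^\infty}\to0,\qquad\|d^h\|_{L^\infty}\le C,\qquad\|\nabla F^h\|_{L^p}+\|\nabla d^h\|_{L^p}\le Ch^{-\alpha_R}.
$$

*Proof.* By (HE2),
$$
\|\nabla U(F^h)\|_{L^p}\le Ch^{\alpha_C},\qquad\|\nabla\Theta(F^h)\|_{L^p}\le Ch^{-\alpha_R}.\tag{4.6}
$$
Since $p>3$, Morrey's inequality and (4.2) give $\|U(F^h)-I\|_{L^\infty}\le C(h^{\alpha_C}+h)$, which is the first claim. The product rule for $F^h=\Theta(F^h)U(F^h)$ then gives the bound on $\nabla F^h$.

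If $\psi$ has mean zero on $S$, then $\|\psi\|_{L^\infty(S)}\le C\|\bar\nabla\psi\|_{L^p(S)}$. By (4.1) this applies on almost every cross-section to $d^h$ and to $\partial_1d^h$, whose cross-sectional gradients are $\bar F^h$ and $\partial_1\bar F^h$. This proves the bounds on $d^h$. $\square$

We call $(\tilde R,\tilde\chi,\tilde z)$ a *regular increment* if:

- $\tilde R\in C^\infty(\bar\omega,\mathrm{SO}(3))$, with $\tilde R(0)=I$ in the clamped case;
- $\tilde\chi=(b\,|\,\bar\nabla\varphi)$ with $b\in C^\infty(\bar\omega,\mathbb R^3)$, $\varphi\in C^\infty(\bar\Omega,\mathbb R^3)$ and $\varphi(0,\cdot)=0$;
- $\tilde z\in L^\infty(\Omega,\mathbb R^{3\times3}_{\rm dev})$.

Regularity is required only of the increment, and not of the limiting states.

**Proposition 4.5.** *For every regular increment there are $\hat q^h=(\hat y^h,\hat z^h)\in\mathcal Q^h$ such that $\nabla_h\hat y^h\to\tilde RR$ and $\hat z^h-z^h\to\tilde z$ strongly in $L^2$, $\mathcal D^h(z^h,\hat z^h)\le\int_\Omega\mathscr R(\tilde z)$, and*
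$$
\mathcal W^h(\hat q^h)-\mathcal W^h(q^h)\to\mathcal J(\tilde RR,\ \tilde R\chi+\tilde\chi,\ z+\tilde z)-\mathcal J(R,\chi,z).\tag{4.7}
$$

*Proof.* Constants may depend on the increment.

**Step 1 – The deformation.** Define
$$
\hat y^h:=m^h(0)+\int_0^{x_1}\big(\tilde R\,(m^h)'+hb\big)+h\tilde Rd^h+h^2\varphi .
$$
This map lies in $W^{2,p}(\Omega)$ and satisfies the same condition at $x_1=0$ as $y^h$. Differentiation gives
$$
\hat F^h:=\nabla_h\hat y^h=\tilde RF^h+hB^h,\qquad B^h:=(\tilde R'd^h+h\partial_1\varphi\,|\,0)+\tilde\chi .
$$
By Proposition 4.2 and Lemma 4.4,
$$
B^h\to B:=(\tilde R'R\bar{\mathbf x}\,|\,0)+\tilde\chi\quad\text{boundedly},\qquad\|\nabla B^h\|_{L^p}\le Ch^{-\alpha_R}.\tag{4.8}
$$
In particular $\hat F^h\to\tilde RR$ in $L^2$. Also $\hat F^h$ is uniformly close to $\mathrm{SO}(3)$, so $\det\hat F^h>0$.

**Step 2 – The plastic strain.** Let $\tilde z^h:=\tilde z$ where $e^{h\tilde z}P^h\in K_{\rm pl}$, and $\tilde z^h:=0$ elsewhere. The field $e^{h\tilde z}P^h$ takes values in $\mathrm{SL}(3)$ and tends to $I$ in measure. Hence $\tilde z^h\to\tilde z$ boundedly. Define $\hat z^h$ by
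$$
I+h\hat z^h=\hat P^h:=e^{h\tilde z^h}P^h\in K_{\rm pl}.
$$
Then $\hat z^h-z^h=h^{-1}(e^{h\tilde z^h}-I)P^h\to\tilde z$ boundedly. The path $s\mapsto e^{sh\tilde z^h}P^h$ has cost $h\mathscr R(\tilde z^h)\le h\mathscr R(\tilde z)$, which gives the bound on $\mathcal D^h$.

**Step 3 – Hardening and elastic energy.** Apply Lemma 4.3 (ii) to $\widetilde W_{\rm pl}$ and the sequence $z^h$, with left factor $e^{h\tilde z^h}$ and right factor $I$. Condition (4.4) follows from (WP1). So the difference of the hardening energies tends to $\int_\Omega\big(Q_{\rm pl}(z+\tilde z)-Q_{\rm pl}(z)\big)$.

For the elastic energy, we have the identity
$$
\hat F^h(\hat P^h)^{-1}=\tilde RR^h\,(I+hY^h)(I+hX^h)(I+hZ^h),
$$
where
$$
Y^h:=(\tilde RR^h)^TB^h(F^h)^{-1}R^h,\qquad Z^h:=h^{-1}(e^{-h\tilde z^h}-I).
$$
By Lemma 4.4 and (4.8), $Y^h\to(\tilde RR)^TB$ and $Z^h\to-\tilde z$ boundedly. The rotation $\tilde RR^h$ drops out by (WE1), and (4.4) follows from (WE4). So Lemma 4.3 (ii) applies to $W_{\rm el}$. By the product rule $(\tilde RR)'=\tilde RR'+\tilde R'R$, the new limiting strain is
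$$
E(R,\chi,z)+(\tilde RR)^TB-\tilde z=E(\tilde RR,\ \tilde R\chi+\tilde\chi,\ z+\tilde z).
$$
The two energy differences thus add up to the right-hand side of (4.7).

**Step 4 – Strain gradient terms.** It remains to show that $\mathcal H^h(\hat F^h)-\mathcal H^h(F^h)\to0$. Put $G^h:=\tilde R^T\hat F^h=F^h+h\tilde R^TB^h$. The segment from $F^h(x)$ to $G^h(x)$ lies in a fixed compact subset of $\mathrm{Gl}_+(3)$. For $\Pi\in\{U,\Theta\}$, the chain rule, Lemma 4.4 and (4.8) therefore give
$$
\|\nabla\Pi(G^h)-\nabla\Pi(F^h)\|_{L^p}\le C\|G^h-F^h\|_{L^\infty}\|\nabla F^h\|_{L^p}+C\|\nabla(G^h-F^h)\|_{L^p}\le Ch^{1-\alpha_R}.
$$
Now $U(\hat F^h)=U(G^h)$ and $\Theta(\hat F^h)=\tilde R\,\Theta(G^h)$, and $\tilde R'$ is bounded. Hence
$$
\begin{aligned}
h^{-\alpha_C}\|\nabla U(\hat F^h)-\nabla U(F^h)\|_{L^p}&\le Ch^{1-\alpha_C-\alpha_R},\\
h^{\alpha_R}\|\tilde R^T\nabla\Theta(\hat F^h)-\nabla\Theta(F^h)\|_{L^p}&\le Ch^{\alpha_R}.
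\end{aligned}
$$
By (HE1), (HE3), (4.6) and Hölder's inequality,
$$
|\mathcal H^h(\hat F^h)-\mathcal H^h(F^h)|\le C\big(h^{1-\alpha_C-\alpha_R}+h^{\alpha_R}\big)\to0.\qquad\square
$$

*Proof of Theorem 1.5 (c).* Let $\hat q=(\hat v,\hat R,\hat z)$. Assume first that $\mathcal D^0(z,\hat z)<\infty$, so that $\hat z-z$ is deviatoric. Given $k\in\mathbb N$, choose $\hat\chi\in\mathbb X$ with $\mathcal J(\hat R,\hat\chi,\hat z)<\mathcal W^0(\hat q)+1/k$. The triple
$$
\big(\hat RR^T,\ \ \hat\chi-\hat RR^T\chi,\ \ \hat z-z\big)
$$
is a limit of regular increments in $H^1\times L^2\times L^2$. For the first entry, approximate by smooth matrix fields with the same value at $0$ and apply $\Theta$. The second entry lies in $\mathbb X$, where smooth $b$ and $\varphi$ vanishing at $x_1=0$ are dense. The third entry is approximated by truncation.

The right-hand side of (4.7) and $\int_\Omega\mathscr R(\tilde z)$ are continuous under this approximation, and $\mathcal J(R,\chi,z)\ge\mathcal W^0(q)$. So Proposition 4.5 yields states $\hat q_k^h$ with $\limsup_{h\to0}\eta(k,h)\le2/k$, where
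$$
\eta(k,h):=\|\nabla_h\hat y_k^h-\hat R\|_{L^2}+\|(\hat z_k^h-z^h)-(\hat z-z)\|_{L^2}+(\Delta_k^h-\Delta)^+ .
$$
Here $\Delta_k^h$ is the bracket on the left of (1.5), evaluated at $\hat q_k^h$, and $\Delta$ is the right-hand side of (1.5). Choose $k(h)\to\infty$ so slowly that $\eta(k(h),h)\to0$. Then $\hat q^h:=\hat q^h_{k(h)}$ has the required properties.

If $\mathcal D^0(z,\hat z)=\infty$, then (1.5) holds for any sequence. Take the deformations constructed for $(\hat v,\hat R,z)$ and put $\hat z^h:=\hat z$. $\square$

### 4.4 Convergence of solutions; Proof of Theorems 1.2 and 1.4

Put $\delta^h(t):=\operatorname{Diss}_{\mathcal D^h}(z^h;[0,t])$ and $w^h(t):=-\langle\dot f(t),y^h(t)\rangle$. In both theorems $w^h$ is integrable, and there are $\varepsilon_h\to0$ and times $\tau^h(t)\to t$ such that, for all $t$ and all $\hat q\in\mathcal Q^h$,
$$
\mathcal E^h(\tau^h(t),q^h(t))\le\mathcal E^h(\tau^h(t),\hat q)+\mathcal D^h(z^h(t),\hat z)+\varepsilon_h,\tag{4.9}
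$$
$$
\mathcal E^h(t,q^h(t))+\delta^h(t)\le\mathcal E^h(0,q^h(0))+\int_0^tw^h+\varepsilon_h.\tag{4.10}
$$
For energetic solutions, take $\tau^h(t)=t$ and $\varepsilon_h=0$. For the interpolants, let $\tau^h(t)$ be the last node not exceeding $t$, and take $\varepsilon_h=(1+T)\kappa_h$. Testing (1.3) with $\hat q=q^h_{i-1}$ and summing over $i$ gives (4.10). In particular all energies and dissipations are finite, and (4.9) follows from (1.3) and the triangle inequality, or from the hypothesis on $q_0^h$ if $\tau^h(t)=0$.

From now on we use only (1.2), (4.9), (4.10) and Theorem 1.5.

**Step 1 – Energy bound.** Let $M_h:=\sup_t\mathcal W^h(q^h(t))$. By (1.4), (4.10) and the integrability of $w^h$, it is finite. The same inequalities then give
$$
\mathcal W^h(q^h(t))+\delta^h(t)\le C+C(1+M_h)^{1/2}.
$$
So $M_h$ and $\delta^h(T)$ are bounded, $y^h(t)$ and $z^h(t)$ are bounded in $L^2$ uniformly in $t$, and $|w^h|\le C\|\dot f\|_{L^2}$.

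**Step 2 – Compactness.** By Helly's theorem, along a subsequence $\delta^h$ converges pointwise to a nondecreasing function $\delta$. Let $J\subset[0,T]$ be a countable dense set containing $0$ and the discontinuities of $\delta$. Along a further subsequence, $z^h(s)\rightharpoonup z(s)$ for all $s\in J$.

Let $t\notin J$, and let $\zeta$ be a weak cluster point of $z^h(t)$. For $s\in J$ with $s<t$ we have $\mathcal D^h(z^h(s),z^h(t))\le\delta^h(t)-\delta^h(s)$. Theorem 1.5 (b) gives
$$
c\|\zeta-z(s)\|_{L^1}\le\mathcal D^0(z(s),\zeta)\le\delta(t)-\delta(s).
$$
Letting $s\uparrow t$ shows that $\zeta$ is unique. Hence $z^h(t)\rightharpoonup z(t)$ for every $t$. Applying Theorem 1.5 (b) to each partition of $[0,t]$, we get
$$
\operatorname{Diss}_{\mathcal D^0}(z;[0,t])\le\delta(t).\tag{4.11}
$$

**Step 3 – Stability.** Fix $t$. By Theorem 1.5 (a), every subsequence of $q^h(t)$ has a cluster point in $\mathcal Q^0$, and its plastic component is $z(t)$. Insert the mutual recovery sequence of Theorem 1.5 (c) into (4.9). The loading terms converge, so every cluster point is stable at time $t$.

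Since $\mathcal D^0(z(t),z(t))=0$, all cluster points have the same energy. By Theorem 1.5 (b), this energy is at most $\liminf\mathcal E^h(t,q^h(t))$.

Let $w:=\limsup_{h\to0}w^h$, which is an integrable function. For each $t$, choose a subsequence along which $w^h(t)\to w(t)$, and let $q(t)=(v(t),R(t),z(t))$ be a cluster point of that subsequence. Then $q(0)=q_0$, each $q(t)$ is stable, and
$$
w(t)=-\langle\dot f(t),v(t)\rangle=\partial_t\mathcal E^0(t,q(t))\quad\text{a.e.},\qquad\mathcal E^0(t,q(t))\le\liminf\mathcal E^h(t,q^h(t)).\tag{4.12}
$$

**Step 4 – Energy balance.** Let $g(t):=\mathcal E^0(t,q(t))+\operatorname{Diss}_{\mathcal D^0}(z;[0,t])$. For $s<t$, test the stability of $q(s)$ with $q(t)$. This gives
$$
g(t)-g(s)\ge\mathcal E^0(t,q(t))-\mathcal E^0(s,q(t))=-\langle f(t)-f(s),v(t)\rangle.\tag{4.13}
$$
So $t\mapsto g(t)+C\int_0^t\|\dot f\|_{L^2}$ is nondecreasing. Hence $g$ is differentiable a.e. and $g(t)\ge g(0)+\int_0^t\dot g$. Dividing (4.13) by $t-s$ and letting $s\uparrow t$ shows that $\dot g\ge w$ a.e.

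Combine this with (4.11), (4.12), (4.10), (1.2) and Fatou's lemma:
$$
\begin{aligned}
g(0)+\int_0^tw\ \le\ g(t)&\le\liminf\mathcal E^h(t,q^h(t))+\delta(t)\\
&\le\limsup\mathcal E^h(t,q^h(t))+\delta(t)\ \le\ g(0)+\int_0^tw .
\end{aligned}
$$
Equality holds throughout, which is the energy balance. It also forces equality in (4.11) and (4.12), so the energies and dissipations converge. This proves Theorems 1.2 and 1.4. $\square$

## 5 Discussion of the initial data

We show that Theorem 1.2 fails if nothing is assumed about the initial values. Take $f=0$, $H^C=H^R=|\cdot|^p$ and $\widetilde W_{\rm pl}(P)=|P-I|^2$. Let
$$
y^h:=v_{\rm bc}+R_{\rm bc}(x_1e_1+h\bar{\mathbf x}),
$$
and let $P=I+hz^h$ be the constant rotation about $e_1$ by the angle $\theta=h^{3/4}$. For small $h$ we have $P\in K_{\rm pl}$. Only the hardening term contributes to the energy of this state. The state is therefore stable once we know that
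$$
|P-I|^2-|\hat P-I|^2\le h\rho\tag{5.1}
$$
whenever a path of cost $\rho<\infty$ joins $P$ to $\hat P$.

If $\rho\ge\theta^{1/2}$, the left-hand side of (5.1) is at most $2\theta^2\le2\theta^{3/2}\rho$. If $\rho<\theta^{1/2}$, then (2.1) gives $\hat PP^T=I+\Sigma+O(\rho^2)$, where $\Sigma=\int_0^1V$ is symmetric and $|\Sigma|\le C\rho$. Since $\operatorname{sym}(P^T-I)=O(\theta^2)$, the left-hand side is at most
$$
2(I-P):(\hat P-P)=2(P^T-I):\big(\Sigma+O(\rho^2)\big)\le C(\theta^2\rho+\theta\rho^2)\le C\theta^{3/2}\rho .
$$
As $\theta^{3/2}=h^{9/8}$, inequality (5.1) holds for small $h$.

The constant trajectory $(y^h,z^h)$ is thus an energetic solution. However, $\|z^h\|_{L^2}\ge ch^{-1/4}$, so no subsequence of $z^h$ converges weakly.
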